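\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Local polynomial convexity at hyperbolic complex points in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a real $n$-dimensional submanifold of $\C^n$ of class $C^2$ is locally polynomially convex at every
hyperbolic complex point. This extends the theorem of Forstneri\v c and Stout to all dimensions and determines
the points at which a generic $n$-manifold in $\C^n$ is locally polynomially convex. We also prove that a compact
$n$-manifold with only hyperbolic complex points has a basis of Stein neighbourhoods which deformation retract onto it.
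\end{abstract}

\maketitle

MSC: 32E20, 32E30, 32V40, 32Q28.

\bigskip

Key words: polynomial convexity, hyperbolic complex point, characteristic foliation, plurisubharmonic function,
Stein neighbourhood.

\section{Introduction}

The problem of finding the polynomial hull of a small piece of a real $n$-dimensional submanifold $M\subset\C^n$,
$n\ge2$, goes back to E.~Bishop \cite{Bi}. The hull is trivial near a totally real point, so the problem concerns the
{\it complex points}, where $T_pM$ contains a complex line. Suppose that it contains exactly one. Then there are
holomorphic coordinates
$$
(z,\zeta,w)\in\C\times\C^{n-2}\times\C,\qquad \zeta=x+iy,\quad w=u+iv,
$$
centred at $p$, in which $M$ is given by
\begin{equation}\label{e:M}
y=h(z,x),\qquad w=g(z,x),
\end{equation}
where $h$, $g$ and their first derivatives vanish at the origin. The point $p$ is called {\it elliptic} if
$|g_{z\bar z}(0)|>|g_{\bar z\bar z}(0)|$ and {\it hyperbolic} if $|g_{z\bar z}(0)|<|g_{\bar z\bar z}(0)|$.
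The elliptic case is understood in all dimensions: the local hull is a manifold of dimension $n+1$ foliated by analytic
discs \cite{Bi,KW1,KW2,Hu}. In the hyperbolic case F.~Forstneri\v c and E.~L.~Stout \cite{FS} proved that the local hull
is trivial when $n=2$. To our knowledge, for $n\ge3$ the question has been answered only in special cases, see \cite{Al}.
Our main result answers it in general. We write $\mathbb B(p,\e)$ for the open ball of radius $\e$ about $p$.

\begin{theorem}\label{t:main}
Let $M\subset\C^n$, $n\ge2$, be a real $n$-dimensional submanifold of class $C^2$, and let $p\in M$ be a hyperbolic
complex point. Then $M\cap\overline{\mathbb B(p,\e)}$ is polynomially convex for all sufficiently small $\e>0$.
\end{theorem}

No condition is imposed on the terms of higher order in \eqref{e:M}. The two derivatives that we assume are
already needed to define a hyperbolic point.

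\begin{cor}\label{c:approx}
For $M$, $p$ and $\e$ small as in Theorem~\ref{t:main}, holomorphic polynomials are uniformly dense in the space of
continuous functions on $M\cap\overline{\mathbb B(p,\e)}$.
\end{cor}

The proof produces local plurisubharmonic defining functions for $M$. These can be glued, which gives a global statement.

\begin{theorem}\label{t:stein}
Let $M$ be a compact real $n$-dimensional $C^2$ submanifold, without boundary, of a complex manifold of dimension $n$.
Suppose that the set $S$ of complex points of $M$ consists of hyperbolic points. Then in a neighbourhood of $M$ there is
a plurisubharmonic $C^2$ function $\rho\ge0$ with zero set $M$, which is strictly plurisubharmonic outside $S$ and has no
critical points outside $M$. For small $\e>0$ the sets $\Omega_\e=\{\rho<\e\}$ form a basis of strictly pseudoconvex Stein
neighbourhoods of $M$, each of which deformation retracts onto $M$, and $\mathcal O(\Omega_\e)$ is dense in $C(M)$.
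\end{theorem}

When $n\ge3$, a manifold in general position may have complex points which are neither elliptic nor hyperbolic. For
large $n$ its tangent spaces may even contain complex planes. Nevertheless, the above theorems suffice to settle the
generic case.

\begin{cor}\label{c:generic}
For a residual set of smooth embeddings of a closed $n$-manifold into $\C^n$, the image $M$ has the following properties.
A point of $M$ has a polynomially convex compact neighbourhood in $M$ if and only if it is totally real or hyperbolic.
Further, $M$ has a basis of Stein neighbourhoods if and only if it has no elliptic points.
\end{cor}

For comparison, we recall the principle by which R.~Shafikov and A.~Sukhov \cite{SS}, building on work of J.~Duval \cite{Du} and
B.~J\"oricke \cite{Jo}, treated the unfolded Whitney umbrella. One places the singular surface in a pseudoconvex
hypersurface and examines the characteristic foliation; if its phase portrait is a saddle, there is no hull.
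In our setting, for $n\ge3$ the singularity is not isolated. The complex points form a manifold $S$ of dimension $n-2$, which is only of class
$C^1$. We first consider the quadric obtained from $M$ by weighted
dilations. It lies in a Levi-flat manifold, where its characteristic foliation is also a saddle, and its polynomial
convexity follows from a classical separation argument
(Sections~\ref{s:geometry} and~\ref{s:foliation}).

The main work is to put the conclusion in a form that is stable under
perturbations. An average over all scales turns it into a homogeneous plurisubharmonic function, which is strictly
plurisubharmonic away from the complex points (Section~\ref{s:model}). A second average, along $S$, carries this function
over to $M$ (Section~\ref{s:transfer}). Manifolds in general position are considered in Section~\ref{s:generic}.

The same method applies to saddles of higher order.

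\begin{theorem}\label{t:order}
Let $F$ be a real-valued homogeneous polynomial in $z,\bar z$ of degree $m\ge2$ which changes sign and has no critical
points in $\C\setminus\{0\}$. Let $e$ be a complex-valued $C^2$ function near $0\in\C$ whose derivatives of order
$j=0,1,2$ are $o(|z|^{m-j})$. Then the surface $\{w=F(z)+e(z)\}\subset\C^2$ is locally polynomially convex at the origin.
\end{theorem}

Let us compare these results with earlier work. The closest is that of H.~Alagandala \cite{Al}, who studies the question
answered by Theorem~\ref{t:main} and treats special classes of hyperbolic points in $\C^n$, among them the flat ones.
For $n=2$ the existence of some basis of Stein neighbourhoods in Theorem~\ref{t:stein}, as well as the approximation
statement, is known \cite{FS,Fo}. M.~Slapar \cite{Sl} constructed Stein neighbourhoods which retract onto the surface when
the hyperbolic points are flat; he also used plurisubharmonic defining functions. Theorem~\ref{t:stein} removes the
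flatness assumption and the restriction on the dimension. Recently M.~Slapar and S.~Strle \cite{SlSt} answered a question
of S.~Webster \cite{We} by constructing a sphere $S^4\subset\C^4$ with only hyperbolic complex points. They proved that
this particular sphere is locally polynomially convex and has tubular Stein neighbourhoods. Our theorems apply to every
manifold with only hyperbolic points, and so to all $C^2$-small perturbations of their sphere.

For smooth surfaces with a real-valued leading term, G.~Bharali \cite{Bh} showed that a Maslov-type index decides whether
Bishop discs are present. Theorem~\ref{t:order} shows that in the saddle case the whole local hull is trivial.
We do not treat degenerate complex points of nongeneric manifolds beyond Theorem~\ref{t:order}. Already for $n=2$ their
hulls may be trivial or not \cite{Jo}.

\section{Geometry of hyperbolic points}\label{s:geometry}

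Let $p=0$ be a hyperbolic point of the manifold \eqref{e:M}. We first recall Bishop's normalization.
The linear part of $g_{\bar z}$ is $\alpha z+\beta\bar z+\gamma\cdot x$ with $|\alpha|<|\beta|$. Hence it vanishes exactly
on the graph $z=Lx$ of a real linear map $L:\R^{n-2}\to\C$. Extend $L$ complex linearly and replace $z$ by $z-L\zeta$.
This removes the terms $\bar zx_j$ from the quadratic part of $g$. After multiplying $z$ and $w$ by constants, and
subtracting from $w$ a holomorphic quadratic polynomial in $(z,\zeta)$, we may assume that the quadratic part of $g$ is
\begin{equation}\label{e:Q}
Q(z)=\Re z^2+\lambda|z|^2,\qquad 0\le\lambda<1 .
\end{equation}

Let $a\in M$ be close to $0$. With all derivatives evaluated at $a$, set
$$
B=(I+ih_x)^{-1},\qquad c=\overline{iBh_{\bar z}}-iBh_z,\qquad
\ell_a(z,\zeta)=g_xB\zeta+(g_z-ig_xBh_z)z,
$$
and define a complex linear map, equal to the identity when $a=0$, by
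$$
A_a(z,\zeta,w)=\bigl(z,\ B\zeta+cz,\ w-\ell_a(z,\zeta)\bigr).
$$
It takes the tangent vector to $M$ at $a$ with parameters $(z,x)$ to
$$
\bigl(z,\ x+2\Re(iBh_{\bar z}\bar z),\ \Lambda\bar z\bigr),\qquad\text{where } \Lambda=g_{\bar z}-ig_xBh_{\bar z}.
$$
Thus the set $S$ of complex points is given by $\Lambda=0$. The function $\Lambda$ is of class $C^1$ on $M$, with
linear part $\lambda z+\bar z$. So near the origin $S$ is a $C^1$ manifold tangent to the $x$-space $\R^{n-2}$; in
particular, it is totally real. (The same computation shows that $S$ is totally real near an elliptic point.)

For small $\xi\in\R^{n-2}$ let $a_\xi$ be the point of $S$ with $x=\xi$. Write $A_\xi$, $\ell_\xi$ for the corresponding
linear maps, and put
$$
\Psi_\xi(q)=A_\xi(q-a_\xi).
$$
All these objects are of class $C^1$ in $\xi$. By \eqref{e:Q}, the differentials of $g_x$ and $g_z$ at the origin vanish on
$T_0S$. Therefore
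\begin{equation}\label{e:ell}
\frac{\partial\ell_\xi}{\partial\xi}=0\quad\text{at }\xi=0 .
\end{equation}
In a fixed neighbourhood of the origin, $\Psi_\xi(M)$ is given by $y=h_\xi(z,x)$, $w=g_\xi(z,x)$. The functions $h_\xi$,
$g_\xi$ and their first derivatives vanish at $0$, and their derivatives in $(z,x)$ of order at most two are continuous in
$(\xi,z,x)$. When $n=2$ the variables $\zeta$ and $\xi$ are absent.

For an integer $m\ge2$ we use the dilations and the gauge
$$
\delta_t(z,\zeta,w)=(tz,t\zeta,t^mw),\qquad N=\bigl(|z|^{2m}+|y|^{2m}+|w|^2\bigr)^{1/(2m)} .
$$
Whenever a hyperbolic point is considered, $m=2$. The zero set of $N$ is $\R^{n-2}$, which we call the {\it edge}.
A function $f$ is {\it homogeneous of degree} $k$ if $f\circ\delta_t=t^kf$ for all $t>0$. Set
$$
M_{\xi,t}=\delta_t^{-1}\Psi_\xi(M),\qquad M_{\xi,0}=\{y=0,\ w=g^{(2)}_\xi(z,x)\},
$$
where $g_\xi^{(2)}$ is the quadratic part of $g_\xi$. On compact sets these graphs depend continuously, in the $C^2$
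topology, on $\xi$ and $t\ge0$. Finally, let
$$
\Sigma=\{N=1,\ |x|\le1/2\}.
$$
This is a compact set disjoint from the edge.

\begin{lemma}\label{l:slice}
For $q$ near the origin put $\xi=x(q)$ and $t=N(\Psi_\xi(q))$. Then $t=0$ if and only if $q\in S$. If $t>0$, then
$\delta_t^{-1}\Psi_\xi(q)\in\Sigma$.
\end{lemma}

\begin{proof}
The vector $q-a_\xi$ has zero $x$-component. The $(z,\zeta)$-part of $A_\xi$ is close to the identity and does not
involve $w$. Hence the coordinates of $\Psi_\xi(q)$ satisfy $|x|\le(|z|+|y|)/4\le N/2$. Both assertions follow.
\end{proof}

\section{Characteristic foliation and polynomial convexity}\label{s:foliation}

\subsection{The characteristic foliation of the model.}
Let $F$ be a polynomial as in Theorem~\ref{t:order}; the main example is $F=Q$. The {\it model} is the manifold
$$
M_0=\{y=0,\ w=F(z)\}\subset\C^n .
$$
It is invariant under the dilations and under translations in $x$, and it is totally real outside the edge. It lies in the
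Levi-flat manifold $Y=\{y=0,\ v=0\}$. At a totally real point, the tangent space of $M_0$ meets the complex tangent line
of $Y$ in a real line. These lines are tangent to the {\it characteristic foliation}, whose leaves are the orbits of
$$
\dot z=iF_{\bar z},\qquad \dot x=0,
$$
that is, the level curves of $F$. The assumptions on $F$ say that the phase portrait in the $z$-plane is a saddle, possibly
with more than four separatrices. For $F=Q$ the system is linear, with eigenvalues $\pm\sqrt{1-\lambda^2}$.

We use the saddle in the following form. The separation argument in the proof is classical, see \cite{St}.

\begin{lemma}\label{l:saddle}
For every $q\notin M_0$ there is a smooth strictly plurisubharmonic function $f$ on $\C^n$, independent of $x$, such that
$f<0$ on $M_0\cap\{N\le4\}$ and $f(q)>0$.
\end{lemma}

\begin{proof}
It suffices to find a plurisubharmonic $f$, since we may then add a small multiple of $|z|^2+|y|^2+|w|^2$. If $q\notin Y$,
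subtract a small positive constant from $|y|^2+v^2$.

Let $q=(z_0,x_0,u_0)\in Y$, so that $F(z_0)\ne u_0$, and put $\Gamma=\{|z|\le4,\ F(z)=u_0\}$. The set $\Gamma$ does not
separate the plane. Otherwise $F$ would have a local extremum in a bounded component of $\C\setminus\Gamma$, whereas its only
critical point is the origin, near which it takes both signs. By Runge's theorem there is a polynomial $P$ with $|P|<1$ on
$\Gamma$ and $|P(z_0)|>1$. On $M_0\cap\{N\le4\}$ we have $|z|\le4$, and $w=F(z)$ is real. So for large $C>0$ the function
$f=|P(z)\exp(-C(w-u_0)^2)|^2-1$ has the required properties.
\end{proof}

The lemma shows that compact pieces of $M_0$ are polynomially convex. Polynomial convexity by itself is not preserved by
small perturbations. What we shall deduce from the lemma is the following.

\begin{prop}\label{p:rho}
Let $p=0$ be a hyperbolic point of $M$, normalized as in Section~\ref{s:geometry}. For every sufficiently large integer $k$
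there are a neighbourhood $U$ of $p$ and a $C^2$ function $\rho\ge0$ on $U$ with the following properties.
\begin{itemize}
\item[(i)] The zero set of $\rho$ is $M\cap U$.
\item[(ii)] $\rho$ is plurisubharmonic on $U$ and strictly plurisubharmonic on $U\setminus S$.
\item[(iii)] For $a_\xi\in U$, the family $\rho_{\xi,t}=t^{-k}\rho\circ\Psi_\xi^{-1}\circ\delta_t$ extends to $t=0$,
continuously in $(\xi,t)$ with respect to $C^2$ convergence on compact sets.
\item[(iv)] $\rho_{\xi,0}$ is strictly plurisubharmonic at the points of $\Sigma$ and positive on
$\Sigma\setminus M_{\xi,0}$.
\end{itemize}
\end{prop}

Since $\rho_{\xi,t}\circ\delta_s=s^k\rho_{\xi,ts}$, the limits $\rho_{\xi,0}$ are homogeneous of degree $k$. They are
also nonnegative and plurisubharmonic.

\subsection{Proof of the main results.}
We take Proposition~\ref{p:rho} for granted in this subsection, and use two known facts. For a compact set $K$ in a complex
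Euclidean space, $P(K)$ denotes the closure of the holomorphic polynomials in $C(K)$.
\begin{itemize}
\item[(A)] The holomorphically convex hull of a compact subset of a Stein manifold equals its hull with respect to the
plurisubharmonic functions on that manifold \cite{Ho}. In a ball, this is the polynomial hull.
\item[(B)] Let $K$ be polynomially convex and let $E\subset K$ be closed, possibly empty. If $K\setminus E$ is locally
contained in totally real $C^1$ submanifolds, then $P(K)$ contains every $f\in C(K)$ with $f|_E\in P(E)$ \cite{OPW}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathbb B(p,2\e)\subset U$ and $K=M\cap\overline{\mathbb B(p,\e)}$. The polynomial hull of $K$ lies in
$\overline{\mathbb B(p,\e)}$, and by (A) it lies in $\{\rho=0\}$. Hence it equals $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:approx}]
Let $E=K\cap S$ and $q\in K\setminus S$. Take a smooth function $\varphi\ge0$ with compact support in $U\setminus S$ and
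$\varphi(q)>0$. For small $c>0$ the function $\rho+c\varphi$ is plurisubharmonic, vanishes on $E$, and is positive at $q$.
The hull of $E$ lies in $K$, so by (A) the set $E$ is polynomially convex. As $S$ is totally real, (B) gives $P(E)=C(E)$.
A second application of (B) gives $P(K)=C(K)$.
\end{proof}

For the global theorem we need a remark on critical points.

\begin{lemma}\label{l:crit}
Suppose that real $n$-manifolds $M_j\subset\C^n$ converge in $C^2$ to $M'$ near a point $q'\in M'$. Let $\rho_j\ge0$ vanish
on $M_j$ and converge in $C^2$ to a function $\rho'$ which is strictly plurisubharmonic at $q'$. Then there is a neighbourhood
of $q'$ in which, for large $j$, all critical points of $\rho_j$ lie on $M_j$.
\end{lemma}

\begin{proof}
The real Hessian of $\rho'$ at $q'$ is nonnegative. Its kernel contains $T_{q'}M'$ and contains no complex line, so it equals
$T_{q'}M'$. Thus the Hessian is positive definite on the normal space. Join a point $q\notin M_j$ near $q'$ to a closest point
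of $M_j$. Along this normal segment $\rho_j$ is strictly convex, and its derivative vanishes at the end lying on $M_j$.
Hence $d\rho_j(q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stein}]
Cover $M$ by finitely many open sets $U_\alpha$ carrying functions $\rho^\alpha$ of two kinds. Near points of $S$ we take the
functions of Proposition~\ref{p:rho}. One value of $k$ serves for all of them, because at each point any sufficiently large
$k$ is allowed and the threshold is locally uniform; see the remark at the end of Section~\ref{s:model}. The remaining sets
$U_\alpha$ are disjoint from $S$. On them $\rho^\alpha$ is the sum of squares of local defining functions of $M$, which we may
assume strictly plurisubharmonic.

Put $\rho=\sum\vartheta_\alpha\rho^\alpha$, where $\{\vartheta_\alpha\}$ is a smooth partition of unity near $M$ subordinate to
the cover. The zero set of $\rho$ is $M$. At points of $M$ the Hessian of $\rho$ is the corresponding convex combination of
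the Hessians of the $\rho^\alpha$. Therefore, near each point of $M\setminus S$, the function $\rho$ is strictly
plurisubharmonic and, by Lemma~\ref{l:crit}, has no critical points outside $M$.

Now let $q_j\notin S$ converge to $p'\in S$. Fix $\alpha$ with $\vartheta_\alpha(p')>0$ and use the notation of
Section~\ref{s:geometry} in $U_\alpha$. By Lemma~\ref{l:slice}, after passing to a subsequence,
$$
q_j=\Psi_{\xi_j}^{-1}\delta_{t_j}(q_j'),\qquad q_j'\to q'\in\Sigma,\quad t_j\to0,\quad \xi_j\to\xi,\quad a_\xi=p' .
$$
Suppose that $p'$ lies in the support of $\vartheta_\beta$. Let $\Phi_j$ be the transition map from the coordinates
$\Psi_{\xi_j}$ to the analogous coordinates of $U_\beta$ centred at the same point $a_{\xi_j}$. The $\Phi_j$ form a convergent
sequence of biholomorphisms fixing the origin. Their differentials there preserve $\{y=0,\ w=0\}$, and hence its complex span
$\{w=0\}$. It follows from their Taylor expansions that $\delta_{t_j}^{-1}\Phi_j\delta_{t_j}$ converges locally uniformly to a
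holomorphic polynomial map which commutes with the dilations.

By (iii), the functions $t_j^{-k}\rho\circ\Psi_{\xi_j}^{-1}\circ\delta_{t_j}$ therefore converge in $C^2$ on compact sets to a
function $\rho'$. It is a sum of nonnegative plurisubharmonic functions, homogeneous of degree $k$, and one of the summands is
$\vartheta_\alpha(p')\rho^\alpha_{\xi,0}$. By (iv), $\rho'$ is strictly plurisubharmonic at $q'$. Hence $\rho$ is strictly
plurisubharmonic at $q_j$ for large $j$. If the $q_j$ are critical points of $\rho$, then $d\rho'(q')=0$, and so $\rho'(q')=0$
by homogeneity. Then $q'\in M_{\xi,0}$ by (iv), and Lemma~\ref{l:crit} shows that $q_j\in M$ for large $j$.

Since $M$ is compact, $\rho$ has the asserted properties in some neighbourhood of $M$; on $S$ its Levi form is nonnegative
by continuity. After shrinking this neighbourhood, the sets $\Omega_\e$ with $\e$ small are relatively compact in it, are
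strictly pseudoconvex, and form a basis of neighbourhoods of $M$. On a connected compact analytic subset of $\Omega_\e$ of
positive dimension $\rho$ would be constant. Such a subset would then lie in the totally real manifold $S$, which is
impossible. Hence $\Omega_\e$ is Stein by Grauert's theorem \cite{Gr}.

Choose a tubular neighbourhood $V\subset\Omega_\e$ of $M$ and $\e'>0$ with $\overline\Omega_{\e'}\subset V$. The flow of a
gradient-like field for $\rho$ retracts $\Omega_\e$ onto $\overline\Omega_{\e'}$. Following it by the deformation of $V$ onto
$M$, we obtain a deformation retraction of $\Omega_\e$ onto $M$.

Finally, by (A) and the argument used for Corollary~\ref{c:approx}, both $M$ and $S$ are holomorphically convex in
$\Omega_\e$. A proper holomorphic embedding of $\Omega_\e$ into a Euclidean space makes them polynomially convex. Two
applications of (B) show that $\mathcal O(\Omega_\e)$ is dense in $C(M)$.
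\end{proof}

It remains to prove Proposition~\ref{p:rho}. This takes the next two sections.

\section{A homogeneous defining function for the model}\label{s:model}

In this section $F$ is any polynomial of degree $m$ as in Theorem~\ref{t:order}. All functions and sets are invariant under
translations in $x$, and compactness is understood modulo these translations.

\begin{prop}\label{p:model}
For every sufficiently large integer $k$ there is a continuous function $R\ge0$ on $\C^n$ with zero set $M_0$, independent of
$x$ and homogeneous of degree $k$, which is smooth and strictly plurisubharmonic outside the edge.
\end{prop}

\begin{proof}
{\it Step 1. A function on one scale.} This step is a variant of the patching of H\"ormander and Wermer \cite{HW}.
Let $D=|w-F(z)|^2+|y|^2$. At points of $M_0$ its Levi form is
\begin{equation}\label{e:levi}
|dw-F_z\,dz|^2+|F_{\bar z}|^2|dz|^2+\tfrac12|d\zeta|^2,
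\end{equation}
which is positive definite outside the edge. So there is $d>0$ such that $D$ is strictly plurisubharmonic at all points of the
compact set $V=\{D\le d,\ 1/4\le N\le4\}$.

Take a smooth function $\tau:[0,\infty)\to[0,1]$ which equals $0$ on $[1,2]$ and $1$ on $[0,1/2]\cup[3,\infty)$. Fix
$\e\in(0,d)$ so small that $D-\e\tau(N)$ is strictly plurisubharmonic on $V$. Let $\chi$ be a smooth convex function on $\R$ with
$\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$, and put
$$
\varphi=\chi\bigl(D-\e\tau(N)\bigr).
$$
This function vanishes on $M_0$ and on $\{D<\e,\ \tau(N)=1\}$. Consequently it is plurisubharmonic on $\{D<\e,\ N\le4\}$. It is
positive and strictly plurisubharmonic on $\{0<D<\e,\ 1\le N\le2\}$.

By Lemma~\ref{l:saddle} and compactness, a finite sum $\psi=\sum\chi(f_i)$ is plurisubharmonic, vanishes near
$M_0\cap\{N\le4\}$, and is positive and strictly plurisubharmonic on $\{D\ge\e/2,\ N\le4\}$. Let $\theta\ge0$ be a smooth
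function equal to $1$ on $[0,\e/2]$ and to $0$ on $[3\e/4,\infty)$. If $C$ is large, then on $\{N\le4\}$ the smooth function
$$
\varphi_0=\theta(D)\varphi+C\psi\ge0
$$
has the following properties:
\begin{itemize}
\item[(a)] it is plurisubharmonic and vanishes on $M_0$;
\item[(b)] it is positive and strictly plurisubharmonic on $\{1\le N\le2\}\setminus M_0$;
\item[(c)] it vanishes near the edge and near $M_0\cap\{3\le N\le4\}$.
\end{itemize}

{\it Step 2. Summation over all scales.} Let $\omega\ge0$ be a smooth function equal to $1$ on $[0,3]$ and supported in $[0,4)$.
Put $R_0=\omega(N)\varphi_0$. The Levi form of $R_0$ is nonnegative outside the compact set
$$
Z=\operatorname{supp}\varphi_0\cap\{3\le N\le4\},
$$
which by (c) is disjoint from $M_0$. Consider
$$
R_*=\sum_{j\in\mathbb Z}2^{jk}\,R_0\circ\delta_{2^{-j}} .
$$
By (c) the sum is locally finite outside the edge. It vanishes on $M_0$ and satisfies $R_*\circ\delta_2=2^kR_*$, so it suffices to
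study it on the shell $\{2<N\le4\}$.

On this shell the terms with $j<0$ vanish, and those with $j\ge1$ are plurisubharmonic. By
(b), the term with $j=1$ is positive and strictly plurisubharmonic outside $M_0$. On $Z$ the eigenvalues of its Levi form are at
least $c\,2^k$, where $c>0$ does not depend on $k$. The term with $j=0$ does not depend on $k$ and is plurisubharmonic outside
$Z$. Thus for all large $k$ the function $R_*$ is plurisubharmonic outside the edge, and is positive and strictly
plurisubharmonic outside $M_0$. The same is true of
$$
R_1=\int_1^2t^k\,R_*\circ\delta_{1/t}\,\frac{dt}{t}=\int_0^\infty t^k\,R_0\circ\delta_{1/t}\,\frac{dt}{t},
$$
which is homogeneous of degree $k$.

{\it Step 3. Strict plurisubharmonicity along $M_0$.} The function
$$
R_2=N^{k-2m}|w-F(z)|^2+N^{k-2}|y|^2
$$
is also homogeneous of degree $k$. On $M_0\cap\{N=1\}$ its Levi form is \eqref{e:levi}, so it is strictly plurisubharmonic in a
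neighbourhood of this set. On the rest of the compact set $\{N=1\}$ the function $R_1$ is strictly plurisubharmonic. Hence
$R=R_1+\e'R_2$ has all the required properties if $\e'>0$ is small.
\end{proof}

{\bf Remark.} For $F=Q$, the lower bound on $k$ can be taken locally uniform in $\lambda$. Indeed, in Step~1 we may keep $d$, $\e$,
$\psi$, $C$ and the cut-off functions fixed when $\lambda$ varies slightly. The sets $Z$ then stay at a positive distance from
the models, and the two bounds compared in Step~2 are uniform. The number
$\lambda=|g_{z\bar z}(0)|/|g_{\bar z\bar z}(0)|$ depends continuously on the hyperbolic point. Hence one $k$ serves for a compact
set of such points.

\begin{proof}[Proof of Theorem~\ref{t:order}]
Here $n=2$. Take $k>2m$, so that $R$ is of class $C^2$ at the origin as well. The zero set of $\rho(z,w)=R(z,w-e(z))$ is the given
surface. We have
$$
t^{-k}\rho\circ\delta_t=R\bigl(z,\ w-t^{-m}e(tz)\bigr)\longrightarrow R\qquad(t\to0)
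$$
in $C^2$ on compact sets. So for small $t$ the function $\rho$ is strictly plurisubharmonic on $\{N=t\}$. By continuity it is
plurisubharmonic near the origin, and we conclude by (A).
\end{proof}

\section{From the model to the manifold}\label{s:transfer}

We return to a hyperbolic point, so that $F=Q$ and $m=2$. We identify $\eta\in\R^{n-2}$ with $(0,\eta,0)\in\C^n$. If $n=2$, an
integral over $\R^{n-2}$ means evaluation at its only point.

\subsection{Rescaled changes of coordinates.}
Define
$$
\Theta_\xi(z,\zeta,w)=\bigl(z,\ \zeta-ih_\xi(z,x),\ w-g_\xi(z,x)+Q(z)\bigr).
$$
A point $q$ near the origin belongs to $M$ if and only if $\Theta_\xi\Psi_\xi(q)\in M_0$. The map $\Theta_\xi$ is not holomorphic,
but it is close to the identity on every small scale. We need to compare these maps for base points whose distance is of the
order of the scale. For $t>0$ and $\eta\in\R^{n-2}$ put
$$
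T_{\xi,t,\eta}=\delta_t^{-1}\circ\Theta_{\xi+t\eta}\circ\Psi_{\xi+t\eta}\circ\Psi_\xi^{-1}\circ\delta_t .
$$

\begin{lemma}\label{l:T}
The family $T_{\xi,t,\eta}$ extends to $t=0$, continuously in $(\xi,t,\eta)$ with respect to $C^2$ convergence on compact sets.
Moreover, $T_{0,0,\eta}(q)=q-\eta$, and $T_{\xi,t,0}^{-1}(M_0)=M_{\xi,t}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $\xi'=\xi+t\eta$. Then $T_{\xi,t,\eta}$ is the affine map
\begin{equation}\label{e:affine}
q\mapsto\delta_t^{-1}A_{\xi'}A_\xi^{-1}\delta_t(q)+\delta_t^{-1}\Psi_{\xi'}(a_\xi)
\end{equation}
followed by
$$
\delta_t^{-1}\Theta_{\xi'}\delta_t(z,\zeta,w)=
\bigl(z,\ \zeta-it^{-1}h_{\xi'}(tz,tx),\ w-t^{-2}g_{\xi'}(tz,tx)+Q(z)\bigr).
$$
By Taylor's formula the latter map extends continuously to $t=0$, with value $(z,\zeta,w-g_\xi^{(2)}(z,x)+Q(z))$. For $\xi=0$ this
is the identity. Since \eqref{e:affine} is the identity when $\eta=0$, we also obtain the last assertion of the lemma.

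Consider the linear part of \eqref{e:affine}. Its $(z,\zeta)$-block tends to the identity. Its last component is
$$
w+t^{-1}(\ell_\xi-\ell_{\xi'})\bigl(\tilde A_\xi^{-1}(z,\zeta)\bigr),
$$
where $\tilde A_\xi$ is the $(z,\zeta)$-block of $A_\xi$. This extends continuously to $t=0$ because $\ell_\xi$ is of class $C^1$.
By \eqref{e:ell}, the limit for $\xi=0$ is $w$.

Finally, let $(z_*,x_*+iy_*,w_*)$ be the constant term of \eqref{e:affine}. Its $(z,\zeta)$-part is that of
$t^{-1}A_{\xi'}(a_\xi-a_{\xi'})$. It extends continuously to $t=0$, and for $\xi=0$ the limit is $(0,-\eta)$. Since $a_\xi\in M$, we
have $w_*=t^{-2}g_{\xi'}(tz_*,tx_*)$. So $w_*$ also extends continuously, and for $\xi=0$ its limit is $Q(0)=0$.
\end{proof}

\subsection{Averaging along the complex points.}
Let $R$ be given by Proposition~\ref{p:model}, with $k>n+2$. Choose a smooth function $\kappa$ on $\R^{n-2}$ of integral one,
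positive on the open unit ball and zero elsewhere. Put
$$
G=R\,N^{2-n}\kappa(x/N)
$$
outside the edge, and $G=0$ on the edge. Then $G\ge0$, and
\begin{equation}\label{e:G}
\{G>0\}=\{|x|<N\}\setminus M_0,\qquad \int_{\R^{n-2}}G(q-\eta)\,d\eta=R(q).
\end{equation}
The function $G$ is smooth outside the origin and homogeneous of degree $k-n+2>4$. Hence it is of class $C^2$ on $\C^n$.

\begin{proof}[Proof of Proposition~\ref{p:rho}]
By Lemma~\ref{l:T} there are $r>0$ and a neighbourhood $O$ of $0\in\C^n$ such that
\begin{equation}\label{e:far}
T_{\xi,s,\eta}(O)\subset\{|x|>N\}\qquad\text{for } |\xi|\le r,\ \ 0\le s\le2r,\ \ |\eta|=1 .
\end{equation}
For $q$ near the origin define
$$
\rho(q)=\int_{|\xi'|<r}G\bigl(\Theta_{\xi'}\Psi_{\xi'}(q)\bigr)\,d\xi' .
$$
This is a nonnegative $C^2$ function which vanishes on $M$. Let $|\xi|<r/2$. Substituting $\xi'=\xi+t\eta$ and using the
homogeneity of $G$, we obtain
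\begin{equation}\label{e:scaled}
\rho_{\xi,t}(q)=\int_{|\xi+t\eta|<r}G\bigl(T_{\xi,t,\eta}(q)\bigr)\,d\eta .
\end{equation}

Let $q$ range over a fixed ball. We claim that only a bounded set of $\eta$, independent of $\xi$ and $t$, contributes to this
integral. Indeed, for $\eta\ne0$ in the domain of integration we have $s=t|\eta|\le2r$ and
$$
T_{\xi,t,\eta}=\delta_{|\eta|}\circ T_{\xi,s,\eta/|\eta|}\circ\delta_{1/|\eta|}.
$$
There is a constant $C$, depending only on the ball, such that $\delta_{1/|\eta|}(q)\in O$ whenever $|\eta|>C$. For such $\eta$ the
integrand vanishes by \eqref{e:far} and \eqref{e:G}.

Thus for small $t$ the integral in \eqref{e:scaled} may be taken over
$\{|\eta|\le C\}$. Lemma~\ref{l:T} now gives (iii), and together with \eqref{e:G} it shows that
$$
\rho_{0,0}=R .
$$

The function $R$ is strictly plurisubharmonic on the compact set $\Sigma$, and $T_{0,0,0}$ is the identity. So for all sufficiently
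small $\xi$ and $t\ge0$, the function $\rho_{\xi,t}$ is strictly plurisubharmonic on $\Sigma$, and
$T_{\xi,t,0}(\Sigma)\subset\{|x|<N\}$. For such $\xi$ and $t$, let $q\in\Sigma\setminus M_{\xi,t}$. Then $T_{\xi,t,0}(q)\notin M_0$.
By \eqref{e:G} the integrand in \eqref{e:scaled}, or in its limit as $t\to0$, is positive at $\eta=0$. It is continuous in $\eta$,
and so $\rho_{\xi,t}(q)>0$.

For $t=0$ this proves (iv). For $t>0$ it shows, by Lemma~\ref{l:slice}, that in a small neighbourhood $U$ of the origin $\rho$ is
strictly plurisubharmonic outside $S$ and positive outside $M$. The Levi form of $\rho$ is continuous and $S$ has no interior, so
$\rho$ is plurisubharmonic on $U$. This proves (i) and (ii).
\end{proof}

\section{Manifolds in general position}\label{s:generic}

We first express the type of a complex point in terms of a local parametrization $f:\R^n\to\C^n$ of $M$. Let $L=df$ and $H=d^2f$
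at a given point. Extend them to a complex linear map and a complex bilinear map on $\R^n\otimes\C$. The kernel of $L$ has the same
dimension as the maximal complex subspace of the tangent space. Suppose that this dimension is one. Let $X$ span the kernel, and
let $\nu\ne0$ be a complex linear form with $\nu\circ L=0$. Then the point is elliptic if and only if
\begin{equation}\label{e:elliptic}
|\nu H(X,\bar X)|>|\nu H(X,X)|,
\end{equation}
and hyperbolic if and only if the opposite strict inequality holds. Indeed, since $\nu\circ L=0$ and $LX=0$, these conditions depend
neither on the parametrization nor on the holomorphic coordinates. For the graph \eqref{e:M} we may take
$X=\partial/\partial\bar z$ and $\nu=dw$.

Let $J$ be the space of pairs $(L,H)$ with $L$ injective on $\R^n$ and $H$ symmetric. Let $\mathcal E\subset J$ be the semialgebraic
set of elliptic pairs.

\begin{lemma}\label{l:jets}
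Every pair in $J$ which is neither totally real nor hyperbolic lies in the closure of $\mathcal E$.
\end{lemma}

\begin{proof}
If $0\ne X\in\ker L$, then $X$ and $\bar X$ are linearly independent, because $L$ is injective on $\R^n$. So $H(X,X)$ and
$H(X,\bar X)$ can be varied independently. This proves the lemma when $\dim\ker L=1$.

Let $\dim\ker L\ge2$ and fix $0\ne X\in\ker L$. The forms $\nu$ with $\nu\circ L=0$ make up a space of dimension at least two. Hence
there is such a form $\nu\ne0$ with $\nu H(X,X)=0$. Perturb $H$, keeping this equality, so that $\nu H(X,\bar X)\ne0$. Then perturb
$L$ to a map of rank $n-1$ which still satisfies $LX=0$ and $\nu\circ L=0$. The resulting pair satisfies \eqref{e:elliptic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:generic}]
Choose a Whitney stratification of $J$ in which $\mathcal E$ is a union of strata, and a finite atlas of the manifold. By Thom's
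transversality theorem, for a residual set of embeddings $f$ the map $j=(df,d^2f)$ is transverse to all strata in each chart. We claim
that for such $f$ every complex point $f(s_0)$ which is not hyperbolic lies in the closure of the set of elliptic points.

Let $\Delta$ be an arbitrarily small closed ball about $s_0$ such that $j|_{\partial\Delta}$ is also transverse to the strata; almost
every radius will do. The maps $j+c$, where $c$ is a small constant, have the same transversality properties. By Thom's first isotopy
lemma \cite[Part I, Ch.~1]{GM}, the sets $\Delta\cap(j+c)^{-1}(\mathcal E)$ are homeomorphic to one another for all small $c$. By
Lemma~\ref{l:jets} they contain $s_0$ for some arbitrarily small $c$. Hence $\Delta\cap j^{-1}(\mathcal E)$ is not empty, which proves
the claim.

By Bishop's theorem \cite{Bi}, at an elliptic point there is a continuous family of nonconstant analytic discs with boundaries on $M$
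which shrinks to that point. The small discs do not lie in $M$, since the nearby complex points form a totally real manifold.
Therefore no compact subset of $M$ with an elliptic point in its relative interior is polynomially convex. By the claim, $M$ is not
locally polynomially convex at any complex point which is not hyperbolic. It is locally polynomially convex at totally real points
\cite{St}, and at hyperbolic points by Theorem~\ref{t:main}. This proves the first assertion.

If $M$ has an elliptic point, then by the continuity principle every Stein neighbourhood of $M$ contains the above family of discs.
So such neighbourhoods do not form a basis. If $M$ has no elliptic points, then by the claim all its complex points are hyperbolic,
and Theorem~\ref{t:stein} applies.
\end{proof}

\end{document}
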